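\documentclass[a4paper]{article}
\usepackage{amsmath, amsthm, amssymb, fullpage, enumerate}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{thm}[proposition]{Theorem}
\newtheorem{lem}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\theoremstyle{definition}
\newtheorem{problem}[proposition]{Problem}

\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\sg}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Po}{\operatorname{Po}}
\newcommand{\Ei}{\operatorname{Ei}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\grpb}{\bigoplus_{i\in\mathbb{N}}\mathbb{Z}_b}
\newcommand{\Lr}[1]{Lemma~\ref{#1}}
\newcommand{\Tr}[1]{Theorem~\ref{#1}}
\newcommand{\Sr}[1]{Section~\ref{#1}}
\newcommand{\Prr}[1]{Proposition~\ref{#1}}

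\title{The expected cluster size for percolation\\ on an infinitely generated group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove an asymptotic formula for the expected cluster size $\chi(\la)$ of scale-invariant long range percolation on $\grpb$, as the parameter $\la$ tends to infinity. It was known that $\log\log\chi(\la)$ is of order $\la$. We show that $\chi(\la)\sim\la^{-1}b^{N(\la)}\Pi(N(\la))$, where $N$ is an explicit function and $\Pi$ is positive, continuous and periodic. The relative error is exponentially small in $\la$.
\end{abstract}

\section{Introduction}

We study a long range percolation process on the group $\grpb$ whose clusters are finite for every value of the parameter, but are extremely large. Earlier work determines the second logarithm of the expected cluster size up to a constant factor. We give an asymptotic formula for the expected size itself.
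\medskip

Fix an integer $b\geq2$. For distinct $x,y\in\grpb$, let $h(x,y)$ be the last coordinate at which they differ. Independently for each pair, the number of edges between $x$ and $y$ has the Poisson distribution $\Po(\la b^{1-2h(x,y)})$. Let $G(\la)$ be the component of the identity, and let $\chi(\la)$ be its expected number of vertices. Georgakopoulos and Haslegrave \cite{GH} proved that
\[\ee^{c\la}<\chi(\la)<\ee^{\ee^{C\la}}\]
for some $c,C>0$, and asked for the true growth. Easo, Hutchcroft and Kurrek \cite{EHK} showed that the upper bound has the right form, that is, $\log\log\chi(\la)=\Theta(\la)$. The question of finding the constant in this estimate was raised by B\"aumler and Hutchcroft \cite{BH}.

To state our result, set
\begin{equation}\label{omega}
\omega(t)=\ee^{-t}+w_b(t)+\ee^{-2t}\sum_{d\geq1}\Bigl(2(b^d-1)\ee^{2t/b^d}-(2b^d-1)\ee^{t/b^d}-2t+1\Bigr)\,,
\end{equation}
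where $w_b=0$ for $b\geq7$, and
\begin{gather*}
w_2(t)=-2\ee^{-t}-\ee^{-3t/2}+4\ee^{-2t},\qquad w_3(t)=-2\ee^{-4t/3}+17\ee^{-17t/9}+2\ee^{-2t},\\
w_4(t)=-12\ee^{-2t},\qquad w_5(t)=6\ee^{-9t/5},\qquad w_6(t)=20\ee^{-2t}.
\end{gather*}
The series converges, and $\omega(t)\sim\ee^{-t}$ as $t\to\infty$. Fix any $\la_*>0$ such that $\omega>0$ on $[\la_*,\infty)$, and put
\begin{equation}\label{defN}
N(\la)=\int_{\la_*}^{\la}\frac{\mathrm{d}t}{2t\,\omega(t)}-\frac{\la}{b-1}-\frac{\log\la}{4}\,.
\end{equation}

\begin{thm}\label{main}
For every $b\geq2$ there are a constant $c>0$ and a H\"older continuous function $\Pi:\mathbb{R}\to(0,\infty)$ of period $1$ such that, as $\la\to\infty$,
\[\chi(\la)=\frac{b^{N(\la)}}{\la}\Bigl(\Pi\bigl(N(\la)\bigr)+O(\ee^{-c\la})\Bigr)\,.\]
In particular, $\chi(\la)=\Theta\bigl(\la^{-1}b^{N(\la)}\bigr)$.
\end{thm}

Since $N(\la)\sim\ee^\la/(2\la)$, the constant asked for in \cite{BH} is $1$ in our normalisation. The leading term of $N$ is far from enough to determine $\chi$, however. For $b=2$, for example, the theorem gives
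\[\log_2\chi(\la)=\tfrac12\Ei(\la)-\Ei(\la/2)-\tfrac72\Ei(\la/4)+O(\ee^{\la/8})\,,\]
where $\Ei$ is the exponential integral. Each of these terms contributes a doubly exponential factor to $\chi$, and \eqref{defN} accounts for all such factors. The amplitude $\Pi$ is obtained as a limit. It satisfies $\max\Pi\leq b\min\Pi$, but we have no closed form for it and do not know whether it is constant.

\subsection{Renormalisation}

The process above is the borderline case of percolation on the hierarchical lattice \cite{DG,KMT}. In the notation of \cite{EHK} it is the case $\alpha=d$, with $b=L^d$ and $\la=\beta/b$.

Here is a heuristic reason for the form of $N$. At each scale, a proportion of about $\ee^{-\la}$ of the vertices is cut off from the main cluster. If a proportion $\theta$ remains, then the larger scales behave like the same model with parameter $\la\theta^2$; a rigorous one-sided version of this is used in \cite{EHK}. So the effective parameter drops by about $2\la\ee^{-\la}$ per scale, and $N(\la)$ counts the scales needed to bring it down to order $1$. To find this number with bounded error we need the drop per scale up to and including terms of order $\ee^{-2\la}$.

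We define the effective parameter as follows. Let $\chi_n(\la)$ be the expected size of the component of the identity when the model is restricted to the subgroup given by the first $n$ coordinates, and put
\[\Phi_n(\la)=\la b^{-n}\chi_n(\la)\,,\qquad\tau_n=\Phi_n^{-1}\circ\Phi_{n+1}\,.\]
Most of the paper is spent proving that $\tau_n$ hardly depends on $n$, and calculating it.

\begin{proposition}\label{step}
There is a $c>0$ such that, uniformly over all $n\geq\la^2$ with $\Phi_{n+1}(\la)\geq\la/9$,
\[N(\tau_n(\la))=N(\la)-1+O(\ee^{-(1+c)\la})\qquad\text{as }\la\to\infty.\]
\end{proposition}

Defining a renormalised parameter by matching an observable in two volumes is an idea of Nightingale \cite{Ni}; compare also the step scaling method of L\"uscher, Weisz and Wolff \cite{LWW}. Our overall plan, with one slow direction that is followed to second order while all others contract, is the usual one for asymptotically free models. It was carried out for hierarchical $O(N)$ models by Gaw\c{e}dzki and Kupiainen \cite{GK}. A renormalisation map for hierarchical percolation, acting on laws of cluster sizes, appears in work of Hutchcroft \cite{Hu}. We encode cluster sizes by exchangeable partitions, as in Kingman's theory \cite{Ki}, which makes the map a bounded polynomial on a Banach space. Periodic amplitudes are familiar from other hierarchical models \cite{DIL}.

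\subsection{Outline of the paper}
\Sr{secmodel} sets up notation and defines the renormalisation map. In \Sr{secorbits} we show that its orbits follow a curve, and that they approach one another exponentially fast once their parameters are matched. In \Sr{seccalc} we list the ways of cutting off a finite set at small cost, which is where \eqref{omega} comes from. These ingredients give \Prr{step} in \Sr{secstep}, and we deduce \Tr{main} in \Sr{secsize}.

Throughout, $c$ and $C$ denote positive constants that depend only on $b$ and may change from line to line, and $\la$ is assumed to be large in terms of $b$.

\section{Random partitions based on the model}\label{secmodel}

\subsection{Some notation for blocks}
Write $L_\infty=\grpb$, write $o$ for its identity, and let $L_n$ be the subgroup of elements that vanish after coordinate $n$. For $n\leq\infty$, let $G_n(\la)$ be our random multi-graph restricted to $L_n$. An \emph{$n$-block} is a coset of $L_n$. Each $(n+1)$-block is the \emph{parent} of $b$ $n$-blocks, which are its \emph{children} and are \emph{siblings} of one another. For disjoint sets $S,U$ put
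\[J(S,U)=\sum_{x\in S,\,y\in U}b^{1-2h(x,y)}\,,\qquad\partial S=J(S,L_\infty\setminus S)\,.\]
If $x$ lies in an $n$-block $A$ then $J(x,L_\infty\setminus A)=b^{-n}$, so $\partial A=1$. Siblings $A,A'$ satisfy $J(A,A')=1/b$.

We say that $S$ \emph{splits} a block if the block meets both $S$ and its complement. Each child of a minimal split block is either inside $S$ or disjoint from it, and both kinds occur.

\begin{lem}\label{twin}
Let $L_\infty$ be the disjoint union of $S$, $U$ and $X$. Suppose that $S$ contains a block $A$, and that $U$ contains a set $A'$ which is either a sibling of $A$ or the complement of its parent. Then $J(S,U)\geq1-J(A,X)$. In particular, $\partial S\geq1$ for every finite nonempty $S$.
\end{lem}
\begin{proof}
Every $x\notin A\cup A'$ satisfies $J(x,A)=J(x,A')$. Count the pairs between $A$ and $A'$, those between $A$ and $U\setminus A'$, and those between $S\setminus A$ and $A'$. Their total weight is $\partial A-J(A,X)$. For the last statement use two children of a minimal split block.
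\end{proof}

Contracting every $1$-block of $G_{n+1}(\la)$ and deleting loops gives a copy of $G_n(\la)$. Hence $\Phi_n(\la)/\la$ is non-increasing in $n$. It is also positive, smooth and non-decreasing in $\la$. So $\tau_n$ is well defined and smooth, and $\Phi_{n+1}(\la)\leq\tau_n(\la)\leq\la$.

We will use the BK inequality \cite{BK}: when edges are independent, the probability that two connections are realised by disjoint paths is at most the product of their probabilities. It has two standard consequences,
\begin{equation}\label{standard}
\chi(\la)\leq\chi_n(\la)+\Phi_n(\la)\chi(\la)\qquad\text{and}\qquad\bigl\lvert\chi(\la)^{-1}-\chi(\la')^{-1}\bigr\rvert\leq\abs{\la-\la'}\,.
\end{equation}
The first follows by cutting a path from $o$ at the first edge that leaves $L_n$. The second follows by integrating the inequality $\chi_n'\leq\chi_n^2$ of Aizenman and Newman \cite{AN} and letting $n\to\infty$. Recall that $\chi(\la)<\infty$ by \cite{GH}.

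For $t\geq1$, the $d$th summand in \eqref{omega} and its first two derivatives are $O(t^2b^{-d}\ee^{2t/b^d})$. When $b=2$ the term $2\ee^{-t}$ coming from $d=1$ is cancelled by $w_2$. Thus $\omega^{(i)}(t)=(-1)^i\ee^{-t}(1+O(\ee^{-t/4}))$ for $i\leq2$, and
\begin{equation}\label{Nder}
N(\la)\sim N'(\la)\sim\frac{\ee^\la}{2\la}\,,\qquad N''(\la)=\frac{\ee^\la}{2\la}\Bigl(1-\frac1\la+O(\ee^{-\la/4})\Bigr)\,,\qquad N'''(\la)=O(\ee^\la)\,.
\end{equation}

\subsection{The renormalisation map}
Fix $\la$. Consider sequences $p=(p_m)_{m\geq0}$, where $p_m$ is a signed measure on the partitions of $\{1,\ldots,m\}$ that is invariant under permutations, and where deleting the element $m+1$ maps $p_{m+1}$ to $p_m$. All the $p_m$ have the same total, which we call the \emph{mass} of $p$. Let $\abs{p_m}$ be the sum of the absolute values of the weights of $p_m$, and let $\mathcal B$ be the Banach space of those $p$ for which
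\[\norm p=\sup_m\ee^{-m/\la}\abs{p_m}<\infty\,.\]
We call $p$ a \emph{law} if every $p_m$ is a probability measure. Laws have norm $1$ and form a convex set.

Suppose that each vertex $x$ of $G_n(\la)$ carries a law $p^x$, and perform the following \emph{experiment}. Place $m$ labelled \emph{marks} on independent uniformly chosen vertices. The \emph{ports} of a vertex are its marks and the ends of edges incident with it. Independently for each $x$, partition its ports according to $p^x$, and replace $x$ by one vertex for each class. The components of the resulting graph partition the marks. As $m$ varies, the distributions of these partitions form a law, the \emph{outcome} of the experiment.

The outcome is multilinear in the $p^x$, and the same formula defines it for all $p^x\in\mathcal B$. Indeed, if $G_n(\la)$ has $Z$ edges then there are $m+2Z$ ports, so the outcome has norm at most $\EE(\ee^{2Z/\la})\prod_x\norm{p^x}$. For $n=1$ we have $Z\sim\Po((b-1)\la/2)$, and so $\EE(\ee^{2Z/\la})\leq C$.

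Let $R(p)$ be the outcome when $n=1$ and every vertex carries $p$. Any two children of $L_{n+1}$ are joined by $\Po(\la/b)$ edges with independent uniform ends. By induction, the iterate $R^n(p)$ is therefore the outcome on $G_n(\la)$ when every vertex carries $p$. The derivative $\D R^n(p)q$ is the sum, over $x\in L_n$, of the outcome when $x$ carries $q$ and the other vertices carry $p$. Since $R$ maps laws to laws, the chain rule gives
\begin{equation}\label{crude}
\norm{\D R^n(p)}\leq C^n\quad\text{and}\quad\norm{\D^2R^n(p)}\leq C^n\qquad\text{for every law }p.
\end{equation}

For $\theta\in[0,1]$ define a law $\ga_\theta$ as follows. Each element is independently \emph{live} with probability $\theta$ and \emph{dead} otherwise. The live elements form one class and the dead ones are singletons. The $i$th derivative of $(\ga_\theta)_m$ in $\theta$ has total variation at most $(2m)^i$, so $\norm{\ga_\theta'}\leq C\la$ and $\norm{\ga_\theta''}\leq C\la^2$. Put
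\[P_n(\theta)=R^n(\ga_\theta)\,,\qquad P_n=P_n(1)\,.\]
Edges with two live ends form a copy of $G_n(\la\theta^2)$. So under $P_n(\theta)$ the dead marks are singletons, and the live ones are partitioned by the components of $G_n(\la\theta^2)$.

We need two kinds of linear functional on $\mathcal B$. For $t\in[0,1]$ and $Z\sim\Po(\la t)$, let
\[\kappa(p)=p_2(1\text{ and }2\text{ are in the same class})\,,\qquad\psi_t(p)=\EE\,p_{1+Z}(1\text{ is not a singleton})\,.\]
Their norms are at most $C$, and differentiating in $t$ gives $\norm{\psi_t-\psi_s}\leq C\la\abs{t-s}$. Note that
\begin{equation}\label{values}
\kappa(\ga_\theta)=\theta^2,\qquad\psi_t(\ga_\theta)=\theta(1-\ee^{-\la t\theta})\,,\qquad\la\kappa(P_n(\theta))=\Phi_n(\la\theta^2)\,.
\end{equation}
For laws $p,p'$, write $p\preceq p'$ if for each $m$ the two partitions can be coupled so that the first refines the second. Thus $P_{n+1}(\theta)\preceq P_n(\theta)\preceq P_n(\theta')$ for $\theta\leq\theta'$. Both $\kappa$ and $\psi_t$ respect this order. A union bound over pairs of elements gives $\abs{p_m-p'_m}\leq m^2\kappa(p'-p)$, and so
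\begin{equation}\label{mono}
\norm{p'-p}\leq\la^2\kappa(p'-p)\qquad\text{whenever }p\preceq p'.
\end{equation}

\section{Orbits of the renormalisation map}\label{secorbits}

In this section we take $j=\lceil20\log_b\la\rceil$ steps at a time. Write $Q=R^j$ and $\eta=\ee^{-\sqrt\la}$. For $n\leq j$, the bounds in \eqref{crude} are at most $\la^C$. Our first lemma says that the laws $\ga_t$ are almost fixed, and that near them the derivative of $Q$ almost has rank one.

\begin{lem}\label{linear}
Let $t\in[1/4,1]$. Then $\norm{R^i(\ga_t)-\ga_t}\leq\ee^{-c\la}$ for $i\leq j$. If $p$ is a law with $\norm{p-\ga_t}\leq\eta$, and $q\in\mathcal B$ has mass $0$, then $q^+=\D Q(p)q$ satisfies
\begin{equation}\label{rankone}
\norm{q^+-\psi_t(q)\ga_t'}\leq\la^{-17}\norm q\,.
\end{equation}
The same holds for $q=p-p'$ and $q^+=Q(p)-Q(p')$, if $p$ and $p'$ are laws within distance $\eta$ of $\ga_t$.
\end{lem}
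\begin{proof}
The graph $G_1(\la t^2)$ is connected except with probability at most $\ee^{-c\la}$. This proves the first statement for $i=1$, and \eqref{crude} extends it to $i\leq j$. The last statement follows from the second by integrating along a segment. By \eqref{crude} again, it remains to prove \eqref{rankone} for $p=\ga_t$, with $C\la^{-18}$ in place of $\la^{-17}$.

By symmetry, $q^+$ is then $b^j$ times the outcome on $G_j(\la)$ when $o$ carries $q$ and the other vertices carry $\ga_t$. We may delete the edges at $o$ whose other end is dead. There remain $Z\sim\Po(\la t(1-b^{-j}))$ edges at $o$.

Let $\mathcal A$ be the event that the edges inside $L_j\setminus\{o\}$ with two live ends connect that set. It is independent of the marks and of the edges at $o$. It occurs if such an edge joins every two disjoint blocks $A,B\subseteq L_j\setminus\{o\}$ with $J(A,B)\geq b^{-2}$: then each block in $L_j\setminus\{o\}$ is connected, and each sibling of $L_i$ is joined to each sibling of $L_{i+1}$. So $\mathcal A$ fails with probability at most $\ee^{-c\la}$, and its failure contributes at most $Cb^j\ee^{-c\la}\norm q$ to the norm of $q^+$.

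Suppose that $\mathcal A$ occurs, and let $Y$ be the number of the $m$ marks that are placed on $o$. If $Y=0$ then the partition at $o$ is irrelevant, and the contribution is zero because $q$ has mass $0$. The contribution of $Y\geq2$ to $q^+_m$ has total variation at most
\[b^j\norm q\,\EE\bigl(\ee^{(Y+Z)/\la};\,Y\geq2\bigr)\leq Cb^{-j}m^2\ee^{m/(2\la)}\norm q\,.\]
If $Y=1$, then the mark at $o$ behaves as a dead mark if it is a singleton at $o$, and as a live mark otherwise. Now $(\ga_t')_m$ is the sum, over the marks, of the difference made by declaring that mark live rather than dead. As $q$ has mass $0$, the contribution of $Y=1$ is therefore
\[\PP(\mathcal A)\,(1-b^{-j})^{m-1}\,\psi_{t(1-b^{-j})}(q)\,(\ga_t')_m\,.\]
This differs from $\psi_t(q)(\ga'_t)_m$ by at most $Cm\bigl(\ee^{-c\la}+(m+\la)b^{-j}\bigr)\norm q$. After multiplication by $\ee^{-m/\la}$, all the errors are at most $C\la^2b^{-j}\norm q\leq C\la^{-18}\norm q$.
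\end{proof}

Put $t_n(\theta)=\kappa(P_n(\theta))^{1/2}$. This is non-increasing in $n$ and increasing in $\theta$, and $t_0(\theta)=\theta$.

\begin{lem}\label{track}
If $t_n(\theta)\geq1/4$ then $\norm{P_n(\theta)-\ga_{t_n(\theta)}}\leq\ee^{-c\la}$ and $t_n(\theta)-t_{n+1}(\theta)\leq\ee^{-c\la}$.
\end{lem}
\begin{proof}
Write $t_n=t_n(\theta)$ and $e_n=P_n(\theta)-\ga_{t_n}$, so that $e_0=0$. Suppose that $t=t_n\geq1/4$ and $\norm{e_n}\leq\eta$. With $x=\ee^{-c\la}+\la^{-17}\norm{e_n}$, \Lr{linear} gives
\[P_{n+j}(\theta)=\ga_t+\psi_t(e_n)\ga_t'+O(x)\,.\]
Applying $\kappa$ and taking square roots, we get $t_{n+j}=t+\psi_t(e_n)+O(x)$. By Taylor's theorem, $\ga_{t_{n+j}}=\ga_t+\psi_t(e_n)\ga'_t+O(\la x)$. Hence $\norm{e_{n+j}}\leq C\la\ee^{-c\la}+\norm{e_n}/2$, and the first claim follows by induction when $j$ divides $n$. For such $n$ and $i\leq j$, \eqref{crude} and \Lr{linear} give $\norm{P_{n+i}(\theta)-\ga_{t_n}}\leq\ee^{-c\la}$. Applying $\kappa$ gives $\abs{t_{n+i}-t_n}\leq C\ee^{-c\la}$, and both claims follow in general.
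\end{proof}

In particular, $t_n(1)\geq1-\ee^{-c\la}$ for all $n\leq\la^3$.

\begin{lem}\label{growth}
Suppose that $t_n(\theta)\geq1/4$.
\begin{enumerate}[(a)]
\item We have $\norm{P_n'(\theta)}+\norm{P_n''(\theta)}\leq\la^C\ee^{n/\la^2}$.
\item If $j$ divides $n$, then $\norm{P_n'(\theta)}\leq\la^2\psi_{t_n(\theta)}(P_n'(\theta))$.
\item If $i\leq n\leq2\la^2$, then $\norm{P_{n+1}-P_n}\leq\la^C\norm{P_{i+1}-P_i}$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $s,t\in[1/4,1]$, so that $\psi_s(\ga_t')=1+O(\ee^{-c\la})$ by \eqref{values}. If $q$ and $q^+$ satisfy \eqref{rankone}, then
\[\psi_s(q^+)=\psi_t(q)+O(\la^{-17}\norm q)\qquad\text{and}\qquad\norm{q^+}\leq C\la\abs{\psi_t(q)}+\la^{-17}\norm q\,.\]
So $\norm q\leq\la^2\psi_t(q)$ implies $\norm{q^+}\leq\la^2\psi_s(q^+)$. By \Lr{track}, we may apply this with $q=P_n'(\theta)$, $q^+=P_{n+j}'(\theta)$, $t=t_n(\theta)$ and $s=t_{n+j}(\theta)$. Since (b) holds for $n=0$, it follows by induction.

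The same two estimates show that the norms $\norm q_t=\abs{\psi_t(q)}+\la^{-5}\norm q$ satisfy $\norm{q^+}_s\leq(1+\la^{-3})\norm q_t$. Thus $l$ applications of $Q$ increase the norm of $P_n'(\theta)$, or of $P_{n+1}-P_n$, by a factor of at most $\la^C(1+\la^{-3})^l$. Using \eqref{crude} for the fewer than $j$ remaining steps, we obtain (c) and the bound on $P_n'$. Finally,
\[P_{n+j}''(\theta)=\D Q(P_n(\theta))P_n''(\theta)+\D^2Q(P_n(\theta))\bigl(P_n'(\theta),P_n'(\theta)\bigr)\,,\]
and induction in the norms $\norm\cdot_t$ gives $\norm{P''_{lj}(\theta)}\leq(l+1)\la^C(1+\la^{-3})^{2l}$. This completes (a).
\end{proof}

Call $n$ \emph{admissible} for $\la$ if $\Phi_{n+1}(\la)\geq\la/9$, or equivalently $t_{n+1}(1)\geq1/3$. Define $\theta_n$ by $\tau_n(\la)=\la\theta_n^2$. Then $\kappa(P_n(\theta_n))=\kappa(P_{n+1})$, and $\theta_n\geq t_{n+1}(1)$. We now show that matching this one functional brings the two laws exponentially close.

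\begin{proposition}\label{contract}
If $n$ is admissible and $i\leq n$, then
\[\norm{P_n(\theta_n)-P_{n+1}}+\abs{\theta_{n+1}-\theta_n}\leq\la^Cb^{-(n-i)/2}\norm{P_{i+1}-P_i}\,.\]
In particular, both $\norm{P_n(\theta_n)-P_{n+1}}$ and $\abs{\tau_{n+1}(\la)-\tau_n(\la)}$ are at most $b^{-n/2}$.
\end{proposition}
\begin{proof}
Write $q(\theta)=P_n(\theta)-P_{n+1}$, and let $d_n$ be the minimum of $\norm{q(\theta)}$ over $[0,1]$, attained at $\theta^*$. We have $d_{n+1}\leq Cd_n$ by \eqref{crude}. For admissible $n$ we have $d_n\leq\norm{P_n-P_{n+1}}\leq\ee^{-c\la}$ by \Lr{track}.

We claim that $d_{n+j}\leq\la^{-14}d_n$ if $n$ is an admissible multiple of $j$. Let $t=t_{n+1}(1)$. The function $\psi_t(q(\theta))$ is continuous and non-decreasing. It is non-positive at $0$ and non-negative at $1$, so it has a zero $\theta^0$. Whenever $\norm{q(\theta)}\leq\eta/2$ we have $\abs{t_n(\theta)-t}\leq C\eta$, so \Lr{growth}(b) gives $\norm{q'(\theta)}\leq2\la^2\psi_t(q'(\theta))$. Move $\theta$ from $\theta^*$ to $\theta^0$. As long as $\norm{q(\theta)}$ has not exceeded $\eta/2$, integration gives
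\[\norm{q(\theta)}\leq d_n+2\la^2\abs{\psi_t(q(\theta^*))}\leq C\la^2d_n<\eta/2\,.\]
By continuity this bound persists up to $\theta^0$. Since $\psi_t(q(\theta^0))=0$, \Lr{linear} gives $d_{n+j}\leq C\la^{-15}d_n$, proving the claim. As $\la^{-14}\leq b^{-j/2}$, it follows that $d_n\leq\la^Cb^{-(n-i)/2}d_i$ for all admissible $n\geq i$.

Next, \eqref{mono} gives $\norm{P_n(\theta_n)-P_n(\theta^*)}\leq\la^2\abs{\kappa(q(\theta^*))}$, so $\norm{q(\theta_n)}\leq C\la^2d_n$. Applying $R$, we see that $\kappa(P_{n+1}(\theta_n))$ is within $C\la^2d_n$ of $\kappa(P_{n+2})=\kappa(P_{n+1}(\theta_{n+1}))$, which is at least $1/16$. Since $\kappa(P_{n+1}(\theta))/\theta^2$ is non-decreasing, $\abs{\log(\theta_{n+1}/\theta_n)}\leq C\la^2d_n$. This proves the inequality. For the last statement take $i=0$.
\end{proof}

\section{Calculations on sets with small boundary}\label{seccalc}

A \emph{pattern} in $L_n$ is a family $\sg=\{S_1,\ldots,S_k\}$ of disjoint nonempty subsets of $L_n$, with $k\geq1$. Writing $S$ for their union, put
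\[\mu(\sg)=(-1)^{k-1}(k-1)!\,,\qquad\rho(\sg)=b^{-n}\abs S\,,\qquad E(\sg)=\tfrac12\Bigl(\partial S+\sum_i\partial S_i\Bigr)\,.\]
Thus $E(\sg)=\partial S+\sum_{i<l}J(S_i,S_l)$, and $\ee^{-\la E(\sg)}$ is the probability that no edge leaves any $S_i$. We say that $\sg$ \emph{spans} $L_n$ if $S$ is not contained in a child of $L_n$. We first show that patterns with large $E$ can be ignored when $n$ is a small multiple of $\la$.

\begin{lem}\label{entropy}
There is a constant $C_0$ such that, for $n\geq1$, $s\geq C_0n$ and $x\geq0$, the sum of $\abs{\mu(\sg)}\ee^{-sE(\sg)}$ over all patterns in $L_n$ with $E(\sg)\geq x$ is at most $\ee^{-(s-C_0n)x}$.
\end{lem}
\begin{proof}
Suppose that a nonempty $S\subseteq L_n$ has $l$ minimal split blocks. They are disjoint and lie in $L_{n+1}$, and each contributes at least $1/b$ to $\partial S$. Every split block contains one of them, so at most $l(n+1)$ blocks in $L_{n+1}$ are split. The set $S$ is determined by specifying which children of split blocks it contains. So there are at most $\ee^{Cnl}$ such sets, each with $\partial S\geq l/b$. For a suitable $C_0$ this gives $\sum_S\ee^{-C_0n\,\partial S/2}\leq1/2$. Hence $\sum_\sg\abs{\mu(\sg)}\ee^{-C_0nE(\sg)}\leq\sum_k2^{-k}/k<1$, and the lemma follows.
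\end{proof}

Set $\delta=1/(10b)$. Call a set $S$ \emph{cheap} in each of the following cases: $b=2$, $\partial S=3/2$ and $3$ divides $\abs S$; or $b=3$ and $S$ is a union of two siblings, so that $\partial S=4/3$; or $b=4$ and $S$ is a union of two or three siblings, so that $\partial S=3/2$.

\begin{lem}\label{sets}
Let $S$ be a finite nonempty set which is not a block.
\begin{enumerate}[(a)]
\item If $b\geq5$ then $\partial S\geq8/5$. If $b\leq4$ then either $S$ is cheap or $\partial S\geq7/4$.
\item If $\partial S\leq2+\delta$, then $S$ is the symmetric difference of two blocks, with the following exceptions:
\begin{itemize}
\item $b=3$, $\partial S=17/9$, and $S$ consists either of two siblings and a child of the third, or of a block and two children of one of its siblings;
\item $b=5$, $\partial S=9/5$, and $S$ is a union of three siblings;
\item $b=6$, $\partial S=2$, and $S$ is a union of three or four siblings.
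\end{itemize}
\end{enumerate}
\end{lem}
\begin{proof}
Let $A$ be a minimal split block, with $k$ children inside $S$, and put $S^+=S\cup A$ and $S^-=S\setminus A$. The pairs inside $A$ contribute $k(b-k)/b$ to $\partial S$, and the contribution of the other pairs is an affine function of $k$. So
\begin{equation}\label{peel}
b\,\partial S=k\,\partial S^++(b-k)\,\partial S^-+k(b-k)\,.
\end{equation}
If $S^-$ is empty, then $S$ is a union of $k$ siblings, $2\leq k\leq b-1$, and $\partial S=k(b+1-k)/b$. Both parts follow, since $k=2$ and $k=b-1$ give symmetric differences of two blocks, and any other $k$ gives $\partial S\geq3-6/b$. From now on assume that $S^-$ is nonempty, so that $\partial S^\pm\geq1$.

Now \eqref{peel} gives $\partial S\geq2-1/b$, which proves (a) for $b\geq4$. We have also shown that every non-block has boundary at least $3/2$ if $b=2$, and at least $4/3$ if $b=3$. If one of $S^\pm$ is not a block, then inserting this in \eqref{peel} gives $\partial S\geq7/4$. If both are blocks, then the block $S^+$ is a disjoint union of two blocks. This forces $b=2$, $\partial S=3/2$ and $\abs S=3\abs{S^+}/4$, so $S$ is cheap. This proves (a).

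For (b), suppose that $S$ is not a symmetric difference of two blocks. By \eqref{peel},
\[k(\partial S^+-1)+(b-k)(\partial S^--1)+k(b-k)\leq b+1/10\,.\]
This is impossible if $2\leq k\leq b-2$, since then $k(b-k)\geq b$ and one of $S^\pm$ is not a block. So $k\in\{1,b-1\}$. Let $S'$ be the one of $S^\pm$ with coefficient $b-1$, and $S''$ the other; if $b=2$ either choice is allowed. The symmetric difference of $S$ and $S'$ is a block, so $S'$ is not a block, and
\[(b-1)(\partial S'-1)+(\partial S''-1)\leq11/10\,.\]
By (a), it follows that $b\leq3$, that $S'$ is cheap, and that $S''$ is cheap or a block. They cannot both be cheap: $\abs{S^+}-\abs{S^-}$ is a power of $b$, whereas cheap sets have size divisible by $3$ if $b=2$, and by $2$ if $b=3$. So $S''$ is a block, which rules out $b=2$. For $b=3$, the values $k=1$ and $k=2$ give the two listed shapes, and \eqref{peel} gives $\partial S=17/9$.
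\end{proof}

\begin{lem}\label{patterns}
If $b^n\geq\la$, then the sum of $\mu(\sg)\rho(\sg)\ee^{-\la E(\sg)}$ over the patterns spanning $L_n$ with $E(\sg)\leq2+\delta$ is
\[\omega(\la)+\ee^{-2\la}\Bigl(n(2\la-1)+\frac{\la}{b-1}+O(n\la^2b^{-n})\Bigr)\,.\]
\end{lem}
\begin{proof}
The pattern $\{L_n\}$ contributes $\ee^{-\la}$. We next sum over two families built from pairs of blocks. Say that an $(n-i)$-block in $L_n$ has \emph{depth} $i$.

The first family consists of $\{A\cup B\}$ and $\{A,B\}$, where $A$ and $B$ are blocks in different children of $L_n$. If their depths are $i$ and $l$, and $d=i+l-1$, then $J(A,B)=b^{-d}$. So the two patterns have $E=2-2b^{-d}$ and $E=2-b^{-d}$. There are $(b-1)b^d$ ordered pairs with these depths. Writing $v_d=b^d(\ee^{2\la/b^d}-\ee^{\la/b^d})$, the family contributes $\ee^{-2\la}$ times
\[\sum_{i,l=1}^n\frac{b-1}2(b^{-i}+b^{-l})\,v_{i+l-1}=\sum_{d=1}^n(1-b^{-d})v_d+\frac{\la}{b-1}+O(n\la^2b^{-n})\,.\]
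To see this equality, note that the coefficients on the left add up to $n(1-b^{-n})$, and those with a given $d\leq n$ add up to $1-b^{-d}$. So those with $d>n$ add up to $1/(b-1)+O(nb^{-n})$, and for such $d$ we have $v_d=\la+O(\la^2b^{-n})$.

The second family consists of $\{L_n\setminus B\}$ and $\{B,L_n\setminus B\}$, where $B$ is one of the $b^d$ blocks of depth $d\geq1$. Again $E=2-2b^{-d}$ and $E=2-b^{-d}$, so this family contributes $\ee^{-2\la}$ times
\[\sum_{d=1}^n\bigl((b^d-1)\ee^{2\la/b^d}-b^d\ee^{\la/b^d}\bigr)\,.\]
The contributions so far give the claimed formula without the term $w_b$ of \eqref{omega}. It remains to check that the corrections add up to $w_b(\la)$.

\emph{Patterns counted wrongly.} A pattern above can be repeated, or fail to span, only if $L_n$ is a disjoint union of two or three blocks, which requires $b\leq3$. For $b=3$, the patterns $\{L_n\setminus B\}$ with $d=1$ are also in the first family, so we subtract $2\ee^{-4\la/3}$. For $b=2$ we must discard the pattern $\{A\cup B\}$ with $d=1$, all of the second family with $d=1$, and the patterns $\{L_n\setminus B\}$ with $d=2$. So we subtract
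\[\ee^{-\la}+(\ee^{-\la}-2\ee^{-3\la/2})+3\ee^{-3\la/2}=2\ee^{-\la}+\ee^{-3\la/2}\,.\]

\emph{Missing patterns with one set.} These are the exceptions in \Lr{sets}(b). For $b=3$ there are $9$ with $\rho=7/9$ and $18$ with $\rho=5/9$, giving $17\ee^{-17\la/9}$. For $b=5$ there are $10$ with $\rho=3/5$, giving $6\ee^{-9\la/5}$. For $b=6$ there are $20$ with $\rho=1/2$ and $15$ with $\rho=2/3$, giving $20\ee^{-2\la}$.

\emph{Missing patterns with two sets.} Here at most one of $S,S_1,S_2$ is a block, and their boundaries add up to at most $4+2\delta$. By \Lr{sets}(a), $b\leq4$ and the non-blocks among them are cheap. If $b\leq3$ then the divisibility of their sizes shows that none is a block. For $b=2$ the boundaries would then add up to $9/2$, and for $b=3$ a power of $3$ would be a sum of two powers of $3$. So $b=4$, exactly one of the three sets is a block, and $E=2$. A block or cheap set in $L_n$ is either a union of children of $L_n$ or a proper subset of one child. As $S$ spans, all three sets must be unions of children. We can split four children into two pairs in $3$ ways, with $\rho=1$. We can choose three children and split them into a pair and a single child in $12$ ways, with $\rho=3/4$. This gives $-12\ee^{-2\la}$.

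\emph{Patterns with $k\geq3$ sets.} Since $E\geq(k+1)/2$, we must have $k=3$, and $S,S_1,S_2,S_3$ must all be blocks. There are two such patterns for $b=2$, one for $b=3$, and none otherwise. Each contributes $2\ee^{-2\la}$.

For each $b$ these corrections add up to $w_b(\la)$, as required.
\end{proof}

\section{Proof of \Prr{step}}\label{secstep}

By \Prr{contract} and \eqref{Nder}, it is enough to treat $n=\lceil\la^2\rceil$. Write $\theta=\theta_n$, so that $\theta\geq1-\ee^{-c\la}$, and put $\Delta_i=P_i(\theta)-P_{i+1}$. Let
\[\eps=\delta/(4C_0)\qquad\text{and}\qquad m=\lfloor\eps\la\rfloor\,.\]
We can expand over patterns in $L_m$, but at that scale \Prr{contract} alone is not accurate enough. The next lemma shows that the functional $\psi_1$ is matched much more closely than the laws themselves.

\begin{lem}\label{gain}
We have $\abs{\psi_1(\Delta_{m-1})}\leq\ee^{-(2+c)\la}$.
\end{lem}

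We postpone its proof to the end of the section.

\begin{proof}[Proof of \Prr{step}]
Put $g_i(x)=\psi_1(P_i(x))$. This is the probability that the first mark is live and shares a component of $G_i(\la x^2)$ with one of $\Po(\la x)$ further live marks. By M\"obius inversion on the lattice of partitions, the probability that a set $S$ induces a connected graph is the sum, over its partitions $\sg$, of $\mu(\sg)$ times the probability that no edge joins two parts. Also $J(S,L_\infty\setminus L_i)=b^{-i}\abs S$. Summing over the possible components of the first mark, we get
\begin{equation}\label{expansion}
g_i(x)=x-x\sum_{\sg\text{ in }L_i}\mu(\sg)\rho(\sg)\exp\Bigl(-\la x^2\bigl(E(\sg)-\rho(\sg)\bigr)-\la x\rho(\sg)\Bigr)\,.
\end{equation}
At $x=1$, the patterns lying in a child of $L_m$ contribute to $g_m$ exactly what all patterns contribute to $g_{m-1}$. So $g_{m-1}(1)-g_m(1)$ is the sum of $\mu(\sg)\rho(\sg)\ee^{-\la E(\sg)}$ over the patterns spanning $L_m$. Since $(1-\delta/4)(2+\delta)>2$, Lemmas~\ref{entropy}, \ref{patterns} and~\ref{gain} give
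\begin{equation}\label{drop}
g_{m-1}(1)-g_{m-1}(\theta)=\omega(\la)+\ee^{-2\la}\Bigl(m(2\la-1)+\frac\la{b-1}\Bigr)+O(\ee^{-(2+c)\la})\,.
\end{equation}

Now differentiate \eqref{expansion} for $i=m-1$ and $x\in[\theta,1]$. The term of $\sg$ has derivative at most $3\la E(\sg)\abs{\mu(\sg)}\ee^{-\la x^2E(\sg)}$ in absolute value. Unless $\sg$ is a single block we have $E(\sg)\geq4/3$, so by \Lr{entropy} these patterns contribute $O(\ee^{-(1+c)\la})$ in total. For each $0\leq l\leq m-1$, the $b^l$ blocks of depth $l$ together contribute $\ee^{-\la}(2\la-1-\la b^{-l})+O(\ee^{-(1+c)\la})$. Hence
\[g_{m-1}'(x)=1+\ee^{-\la}\Bigl(m(2\la-1)-\frac{b\la}{b-1}\Bigr)+O(\ee^{-(1+c)\la})\,.\]
We divide \eqref{drop} by this, using the mean value theorem. The terms involving $m$ cancel, and $u=1-\theta$ satisfies
\[u=\omega(\la)+\frac{b+1}{b-1}\,\la\ee^{-2\la}+O(\ee^{-(2+c)\la})\,.\]
Finally, put $y=\la-\tau_n(\la)=2\la u(1-u/2)$. By \eqref{defN} and \eqref{Nder}, up to errors $O(\ee^{-(1+c)\la})$ we have
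\[yN'(\la)=1+\ee^{-\la}\Bigl(\frac{b+1}{b-1}\la-\frac12-\frac{2\la}{b-1}-\frac12\Bigr)=1+(\la-1)\ee^{-\la}\]
and $y^2N''(\la)/2=(\la-1)\ee^{-\la}$. Taylor's theorem now gives $N(\la)-N(\la-y)=1+O(\ee^{-(1+c)\la})$.
\end{proof}

\begin{proof}[Proof of \Lr{gain}]
Fix an integer $r\geq1$, depending only on $b$, with $b^{-r}\leq(\eps\log b)/8$. Put $\zeta=\ee^{-\la(1-b^{-r})}$.

Couple $P_{r+1}$ and $P_r$ by contracting the $1$-blocks of $G_{r+1}(\la)$. The partitions agree unless some $S\subset L_{r+1}$ splits a $1$-block and sends no edge to $L_{r+1}\setminus S$. By \Lr{twin} with $X=L_\infty\setminus L_{r+1}$, this has probability at most $\zeta$ for each of the boundedly many $S$. So $\norm{P_{r+1}-P_r}\leq C\zeta$. We deduce that
\begin{equation}\label{first}
\norm{P_{i+1}-P_r}\leq\la^C\zeta\qquad\text{and}\qquad\norm{\Delta_i}\leq\la^Cb^{-i/2}\zeta\qquad\text{for }r\leq i\leq n.
\end{equation}
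The first bound follows from \Lr{growth}(c). For the second, \Prr{contract} gives a bound of this form for $\norm{P_i(\theta_i)-P_{i+1}}$ and $\abs{\theta-\theta_i}$, and \Lr{growth}(a) applies between $\theta_i$ and $\theta$.

Let $W(p)=\psi_1(R^r(p))-\psi_1(R^{r+1}(p))$. We claim that
\begin{equation}\label{second}
\abs{\D W(P_r)q}\leq C\zeta\norm q
\end{equation}
whenever $q$ is a difference of two laws. In the definition of $\psi_1$, we may take the $\Po(\la)$ extra marks to be the ends of the edges leaving the block in question. So $W(p)$ is the probability, in the experiment on $L_{r+1}$ with one mark, that the component of the mark meets two children of $L_{r+1}$ but has no edge leaving $L_{r+1}$. Thus $\D W(P_r)q$ is a sum of $b^{r+1}$ terms, in each of which one vertex carries $q$ and the rest carry $P_r$.

In such a term, replace each vertex carrying $P_r$ by a copy of $G_r(\la)$. We obtain our usual model on $L_{2r+1}$, except that the ports of one $r$-block $X$ are partitioned according to $q$. Suppose that the event occurs for some partition of these ports, and let $S$ be the part of the component outside $X$. Then $S$ sends no edge to $U=L_\infty\setminus(S\cup X)$, and $S$ meets a child $B$ of $L_{2r+1}$ that is disjoint from $X$. If $B\subseteq S$, apply \Lr{twin} to $B$ and the complement of $L_{2r+1}$. Otherwise apply it to two children of a minimal split block inside $B$. In both cases $J(S,U)\geq1-J(B,X)=1-b^{-r-1}$. So the probability that such a set $S$ exists is at most $C\zeta$. Its existence is independent of the $\Po(\la)$ edges leaving $X$, and \eqref{second} follows.

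Since $\psi_1(\Delta_{i+r})-\psi_1(\Delta_{i+r+1})=W(P_i(\theta))-W(P_{i+1})$, and $\D^2W$ is bounded on laws by \eqref{crude}, the bounds \eqref{first} and \eqref{second} give
\[\abs{\psi_1(\Delta_{i+r})-\psi_1(\Delta_{i+r+1})}\leq\la^Cb^{-i/2}\zeta^2\qquad\text{for }r\leq i\leq n.\]
Summing over $m-1-r\leq i<n-r$, we get $\abs{\psi_1(\Delta_{m-1})}\leq\la^Cb^{-m/2}\zeta^2+Cb^{-n/2}$. By the choice of $r$, this is at most $\ee^{-(2+c)\la}$.
\end{proof}

\section{Expected size of $G(\la)$}\label{secsize}

Put $F(\la)=\la\chi(\la)=\lim_nb^n\Phi_n(\la)$. We will show that $F(\la)$ is very close to $bF(\tau_K(\la))$ for a suitable $K$, and then iterate this relation. In this section $k$ is a large integer, $\la$ satisfies $\abs{N(\la)-k}\leq2$, and
\[n_0=\lceil2\log^2k\rceil\,,\qquad K=k-\lceil\sqrt k\rceil\,.\]
By \eqref{Nder} we have $\la\sim\log k$, so $\la^2\leq n_0\leq3\la^2$. All estimates are uniform in $\la$ as $k\to\infty$.

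\subsection{A rough upper bound}

\begin{lem}\label{half}
The integer $K$ is admissible for $\la$, and $\Phi_K(\la)=(1/2+o(1))\la$.
\end{lem}
\begin{proof}
Suppose that $n_0\leq n\leq K$ and $\Phi_n(\la)\geq\la/9$; this holds for $n=n_0$ by \Lr{track}. Put $\la_n=\la$, and $\la_i=\tau_i(\la_{i+1})$ for $i=n-1,\ldots,n_0$. Then $\Phi_i(\la_i)=\Phi_n(\la)$ for each $i$. So $\la/9\leq\la_i\leq\la$, and $i$ is admissible for $\la_{i+1}$. By \Prr{step},
\[N(\la_i)=N(\la_{i+1})-1+O\bigl(N(\la_{i+1})^{-1-c}\bigr)\,.\]
The values $N(\la_i)$ are large and at least $1/2$ apart, so the errors add up to $o(1)$. Hence $N(\la_{n_0})=k-n+O(\log^2k)$. It follows that $\la_{n_0}\geq(1/2+o(1))\la$, with equality if $n=K$. \Lr{track}, applied with parameter $\la_{n_0}$, gives $\Phi_n(\la)=\Phi_{n_0}(\la_{n_0})\sim\la_{n_0}$. Applied with parameter $\la$, it then gives $\Phi_{n+1}(\la)\geq\la/9$. The result follows by induction on $n$.
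\end{proof}

\begin{lem}\label{rough}
We have $\chi(\la)\leq b^{K+o(k)}$.
\end{lem}
\begin{proof}
Let $\rho_n$ be the proportion of $L_n$ lying in the component of $o$ in $G_n(\la)$, and let $Y_n$ be the sum of the squares of these proportions over all components. With $t=t_K(1)$, we have $\EE Y_K=t^2=1/2+o(1)$. Also $\EE Y_K^2$ is the probability under $P_K$ that marks $1,2$ share a class and marks $3,4$ share a class. This is $t^4+O(\ee^{-c\la})$ by \Lr{track}. Contracting blocks shows that $Y_K$ stochastically dominates $Y_n$ for $n\geq K$. So Chebyshev's inequality gives
\[\PP(\rho_n>0.8)\leq\PP(Y_K>0.64)\leq\ee^{-c\la}\qquad\text{for all }n\geq K.\]

Let $a_n=\EE(1-\ee^{-\la\rho_n})$ be the probability that $G(\la)$ is not contained in $L_n$. The component of $o$ in $G_{n+1}(\la)$ leaves $L_n$ with probability $\EE(1-\ee^{-\la\rho_n(1-1/b)})\geq a_n/2$. Given $G_{n+1}(\la)$, it has no edge leaving $L_{n+1}$ with probability $\ee^{-\la\rho_{n+1}}$. Therefore
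\[a_n-a_{n+1}\geq\ee^{-0.8\la}\bigl(a_n/2-\ee^{-c\la}\bigr)\qquad\text{for }n\geq K,\]
and so $a_n\leq1/(4\la)$ for some $n\leq K+\ee^{0.9\la}=K+o(k)$. For this $n$ we have $\Phi_n(\la)=\la\EE\rho_n\leq2\la a_n\leq1/2$. Now \eqref{standard} gives $\chi(\la)\leq2\chi_n(\la)\leq2b^n$.
\end{proof}

\subsection{A functional equation}

\begin{proposition}\label{functional}
We have $bF(\tau_K(\la))=\bigl(1+O(b^{-k/3})\bigr)F(\la)$.
\end{proposition}
\begin{proof}
Put $p=P_{K+1}$, $p'=P_K(\theta_K)$ and $M=b^{-K}\chi(\la)$. Then $p,p'\preceq P_K$, and $\norm{p-p'}\leq b^{-K/2}$ by \Prr{contract}. Also $1/9\leq M\leq b^{o(k)}$ by the last two lemmas. By \eqref{values}, as $n\to\infty$,
\[b^n\kappa(R^n(p))\to\frac{F(\la)}{\la b^{K+1}}=\frac Mb\qquad\text{and}\qquad b^n\kappa(R^n(p'))\to\frac{F(\tau_K(\la))}{\la b^K}\,.\]
So it suffices to show that, for every $n$,
\begin{equation}\label{lipschitz}
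b^n\bigl\lvert\kappa(R^n(p))-\kappa(R^n(p'))\bigr\rvert\leq C(1+\la M)^2\norm{p-p'}\,.
\end{equation}

Let $H(x,y)$ be the probability that marks placed at $x$ and $y$ are connected, in the experiment on $G_n(\la)$ in which every vertex carries $P_K$. It is symmetric, and $\sum_yH(x,y)=b^{-K}\chi_{n+K}(\la)\leq M$. So each row sum and each column sum of
\[H^*(x,z)=\mathbf 1_{x=z}+\la\sum_{w\neq z}H(x,w)J(w,z)\]
is at most $1+\la M$.

Now $b^n\kappa(R^n(p))$ is the sum over $y\in L_n$ of the probability that marks at $o$ and $y$ are connected when every vertex carries $p$. Change the laws from $p$ to $p'$ one vertex at a time, and consider the step at $z$. Away from $z$, the experiment is a percolation process with independent edges: each vertex is replaced by a copy of $G_{K+1}(\la)$ or $G_K(\la\theta_K^2)$, and each of its live ports is attached to a uniform vertex of that copy.

The partition at $z$ matters only if, when all ports of $z$ are made singletons, the two marks lie in different components, each containing a port of $z$. Such a port is either the mark itself, or the end of an edge $wz$ whose other end is connected to the mark. We sum over the choices of the two ports, using the Mecke formula for the Poisson process of edges at $z$. Given the positions of their endpoints in the copies, the two connections use disjoint paths, so the BK inequality applies. As $p,p'\preceq P_K$, the expected number of such pairs of ports is at most $H^*(o,z)H^*(y,z)$. The number of remaining edges at $z$ is an independent Poisson variable of mean at most $\la$, so the weight in the definition of the norm costs only a constant factor. Hence the step changes the connection probability by at most $C\norm{p-p'}H^*(o,z)H^*(y,z)$. Summing over $y$ and $z$ gives \eqref{lipschitz}.
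\end{proof}

\subsection{The periodic amplitude}

We now use $N$ as a coordinate. For $s\in[-2,2]$ and $n_0\leq n\leq K$, put
\[T_{k,n}(s)=N\bigl(\tau_n(N^{-1}(k+s))\bigr)-(k-1)\,,\qquad T_k=T_{k,K}\,.\]

\begin{lem}\label{distortion}
We have $\abs{T_k(s)-s}+\abs{T_k'(s)-1}\leq k^{-1-c}$ for $s\in[-2,2]$.
\end{lem}
\begin{proof}
Write $\norm\cdot_\infty$ for the supremum norm on $[-2,2]$. By Propositions~\ref{step} and~\ref{contract}, there is a $c_1>0$ such that
\[\norm{T_{k,n}-\mathrm{id}}_\infty\leq k^{-1-c_1}\qquad\text{and, for }n<K,\qquad\norm{T_{k,n+1}-T_{k,n}}_\infty\leq Ckb^{-n/2}\,.\]
By \eqref{values} and \Lr{growth}(a), the first two derivatives of $\Phi_{n+1}$ at $\la$, and of $\Phi_n$ at $\tau_n(\la)$, are at most $\la^C\ee^{n/\la^2}$ in absolute value. Also $\Phi_n'(\tau_n(\la))\geq\Phi_n(\tau_n(\la))/\tau_n(\la)\geq1/9$. Differentiating $\Phi_n\circ\tau_n=\Phi_{n+1}$ twice and using \eqref{Nder}, we get
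\[\abs{T_{k,n}''}\leq Ck^{-1}\bigl(\abs{\tau_n'}+\abs{\tau_n'}^2+\abs{\tau_n''}\bigr)\leq k^{-1}\la^C\ee^{3n/\la^2}\,.\]
For $0<a\leq1$, Taylor's theorem gives $\norm{f'}_\infty\leq2\norm f_\infty/a+a\norm{f''}_\infty$ for any smooth $f$. Taking $a=k^{-c_1/2}$ gives $\norm{T_{k,n_0}'-1}_\infty\leq k^{-1-c_1/3}$. Taking $a=b^{-n/4}$ gives $\norm{T_{k,n+1}'-T_{k,n}'}_\infty\leq Ckb^{-n/5}$, and the sum of these bounds over $n\geq n_0$ is $o(k^{-2})$.
\end{proof}

\begin{proof}[Proof of \Tr{main}]
Put $f_k(s)=\log_bF(N^{-1}(k+s))-k$. \Prr{functional} says that
\[f_k(s)=f_{k-1}(T_k(s))+O(b^{-k/3})\qquad\text{for }s\in[-2,2].\]
By \eqref{standard} and \Lr{rough}, $f_k$ is $b^{2k}$-Lipschitz on $[-2,2]$.

Let $c_2$ be the constant of \Lr{distortion}. For $l>k$, put $U_{k,l}=T_{k+1}\circ\cdots\circ T_l$. If $k$ is large, then $U_{k,l}$ maps $[-3/2,3/2]$ into $[-2,2]$, is $2$-Lipschitz there, and moves points by $O(k^{-c_2})$. On that interval,
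\begin{equation}\label{iterate}
f_l=f_k\circ U_{k,l}+O(b^{-k/3})\,.
\end{equation}
For $l'>l$ we have $U_{k,l'}=U_{k,l}\circ U_{l,l'}$, so on $[-1,1]$ we obtain
\[\abs{f_{l'}-f_l}\leq Cb^{2k}l^{-c_2}+Cb^{-k/3}\,.\]
With $k=\lfloor(c_2/3)\log_bl\rfloor$, the right-hand side is $O(l^{-c})$. Hence $f_l=f+O(l^{-c})$ on $[-1,1]$ for some function $f$. By \eqref{iterate}, $\abs{f(s)-f(s')}\leq2b^{2k}\abs{s-s'}+Cb^{-k/3}$ for all large $k$, so $f$ is H\"older continuous.

Since $f_l(s+1)=f_{l+1}(s)+1$, we have $f(s+1)=f(s)+1$ for $s\in[-1,0]$. So $\Pi(s)=b^{f(s)-s}$ extends to a positive H\"older continuous function of period $1$. Given any large $\la$, take $l=\lfloor N(\la)\rfloor$ and $s=N(\la)-l$. Then
\[\la\chi(\la)=b^{l+f_l(s)}=b^{N(\la)}\,\Pi(N(\la))\bigl(1+O(l^{-c})\bigr)\,,\]
and the theorem follows because $\log l\sim\la$.
\end{proof}

\begin{rem}
Each $f_l$ is increasing, so $f$ is non-decreasing. This gives the bound $\max\Pi\leq b\min\Pi$ stated in the introduction.
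\end{rem}

\section{Open problems}

The only part of \Tr{main} that is not explicit is the amplitude. By analogy with \cite{DIL} we expect that it does oscillate, but we have not proved this for any $b$.

\begin{problem}
Is $\Pi$ non-constant for every $b\geq2$?
\end{problem}

As observed in \cite{EHK}, stochastic domination transfers doubly exponential bounds from percolation to the random cluster model with $q\geq1$, and so to Dyson's hierarchical Ising model. This comparison changes the parameter by a constant factor, so it cannot transfer a formula as precise as ours.

\begin{problem}
Find the analogue of \Tr{main} for the random cluster model with $q>1$.
\end{problem}

\end{document}
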